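\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{Breaking the Combinatorial $k$-Clique Barrier\\ in Every Proper Hereditary Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Safier, and Wallheimer proposed a dichotomy hypothesis that predicts when $k$-Clique Detection in induced $H$-free graphs has a combinatorial algorithm polynomially faster than $n^k$. We prove this hypothesis for \emph{every} pattern $H$ and every $k\ge 3$ other than $k=\chi(H)$. That one value remains open.

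Our main result is that the saving grows polynomially with $k$. For every $h$-vertex pattern $H$, we detect a $k$-clique, or any other $k$-vertex induced subgraph, in induced $H$-free graphs in time
\[
   \tO\big(n^{\,k-\lfloor k^{1/h}/(30h^2)\rfloor}\big).
\]
Thus the Combinatorial $k$-Clique Conjecture fails, by an unbounded margin in the exponent, on every hereditary class other than the class of all graphs.

Both algorithms are deterministic. They rest on greedy biclique covers and a hybrid argument showing that, if many cliques escape the covers, then the graph contains an induced copy of $H$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the $k$-Clique Detection problem, we are given an $n$-vertex graph $G$ and must decide whether it has $k$ pairwise adjacent vertices. For fixed $k$, exhaustive search takes $O(n^k)$ time. Fast matrix multiplication reduces the exponent by a constant factor~\cite{NP85}. In contrast, the known ``combinatorial'' algorithms, which avoid such algebraic tools, save only a factor of $n^{o(1)}$~\cite{Vas09,AFS24,AFKLM24}, most recently $2^{\Omega(\sqrt{\log n})}$~\cite{CLW26}. Many conditional lower bounds assume that a polynomial saving is impossible~\cite{ABV15}.

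\begin{conjecture}[Combinatorial $k$-Clique]\label{conj:clique}
For all $k\ge3$ and $\eps>0$, no combinatorial algorithm solves $k$-Clique Detection in $O(n^{k-\eps})$ time.
\end{conjecture}

To learn which kinds of structure could be used against this conjecture, Abboud, Safier, and Wallheimer~\cite{ASW26a,ASW26b} studied inputs that exclude a fixed pattern $H$, first for triangles and then for larger cliques. Excluding $H$ as an \emph{induced} subgraph is a very weak promise. Every proper hereditary class, meaning a class that is closed under vertex deletion and omits some graph, satisfies it for some $H$.

\paragraph*{Main Question:} \emph{For which $H$ and $k$ is $k$-Clique Detection easier in induced $H$-free graphs than in general graphs, and by how much?}

\medskip
The following answer to the first half of the question is proposed in~\cite[Section 8]{ASW26b}, where it is shown to be equivalent to its non-induced counterpart.

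\begin{hypothesis}[The Induced Dichotomy for $k$-Clique]\label{hyp}
Let $k\ge3$. If $H$ is $k$-colorable and has at most one $k$-clique, then $k$-Clique Detection in induced $H$-free graphs has a combinatorial $O(n^{k-\eps})$-time algorithm for some $\eps>0$. For all other $H$, it is as hard as in general graphs.
\end{hypothesis}

The open half is the algorithmic one. Even for triangles, \cite{ASW26b} left the case of long induced paths open. Abboud, Akmal, Safier, and Wallheimer~\cite{AASW26} have since handled $k=3$ for all bipartite $H$, by a reduction to set systems of bounded VC-dimension. That route is tied to bipartite patterns: if $H$ is not bipartite, then an induced $H$-free graph may contain any bipartite graph at all. For a general pattern $H$, to our knowledge, no polynomial saving was known for \emph{any} value of $k$.

\subsection{Every pattern, and all clique sizes but one}

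Our first result gives a polynomial saving as soon as $k$ exceeds the chromatic number $\chi(H)$.

\begin{theorem}\label{thm:threshold}
For every graph $H$ there is an $\eps>0$ such that, for all $k\ge3$ with $k>\chi(H)$, a deterministic combinatorial algorithm solves $k$-Clique Detection in induced $H$-free graphs in $O(n^{k-\eps})$ time.
\end{theorem}

If $k<\chi(H)$, the promise is useless. Indeed, the usual reduction that takes $k$ copies of the vertex set makes any instance $k$-partite, and hence $H$-free. Together with Theorem~\ref{thm:threshold}, this gives the following.

\begin{corollary}
Hypothesis~\ref{hyp} holds for every $H$ and every $k\ge 3$ with $k\ne\chi(H)$. Under Conjecture~\ref{conj:clique}, a hereditary class admits a combinatorial $O(n^{k-\eps})$-time algorithm for some $k\ge3$ and $\eps>0$ if and only if it is proper.
\end{corollary}

For each fixed $k$, Theorem~\ref{thm:threshold} covers almost all $K_k$-free patterns, since almost all of them are $(k-1)$-colorable~\cite{KPR87}. We do not settle the case $k=\chi(H)$. In particular, the original hypothesis for triangles remains open.

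\subsection{How much can be saved?}

Hypothesis~\ref{hyp} asks only for some positive saving in the exponent. Our main result shows that the saving grows as a power of $k$, and that it is not special to cliques.

\begin{theorem}[Main Result]\label{thm:main}
Let $H$ be a graph on $h\ge2$ vertices, let $\sigma\ge1$ be an integer, and let $F$ be any graph on $k\ge(30h^2\sigma)^h$ vertices. A deterministic combinatorial algorithm decides whether an induced $H$-free graph contains an induced copy of $F$ in $\tO(n^{k-\sigma})$ time.
\end{theorem}

Thus $k$-Clique, $k$-Independent Set, and every other $k$-vertex induced subgraph problem have combinatorial exponent at most $k-\Omega_h(k^{1/h})$. The algorithm needs to know only $h$, and it also finds a copy of maximum vertex weight.

The exponent $1/h$ is close to a natural barrier. In Section~\ref{sec:barrier} we show that, for almost every $H$, a saving larger than $k^{O(\log h/h)}$ would require combinatorial algorithms that beat dynamic programming over tree decompositions on \emph{unrestricted} inputs.

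As usual, ``combinatorial'' is an informal term. Our algorithms build biclique covers greedily, take ORs of bits, and look up tables; they use neither matrix multiplication nor cancellation. Like the hypothesis itself, our results concern this kind of algorithm. They do not improve on the algebraic bounds.

\subsection{Technical overview}

Suppose that we seek a clique with one vertex in each of the classes $V_1,\ldots,V_k$. Bicliques save time: once the other $k-2$ vertices are fixed, all edges of a biclique $X\times Y$ can be tested by scanning $X$ and $Y$ separately. We therefore cover edges by large bicliques for as long as we can find them. Call the remaining edges \emph{residual}.

\paragraph*{Flipping an edge.} Almost all edges between two classes may be residual, as happens in a random bipartite graph. Still, the failure of the greedy process has a useful consequence. A rectangle with many residual edges must also have many \emph{non-edges}, since otherwise subsampling one side would produce another biclique.

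Now consider the copies of some pattern, and fix the images of all its vertices except two. Apart from the constraint between these two, their valid images form a rectangle. So we can flip that constraint from ``residual edge'' to ``non-edge'' at a small loss in the number of copies. If there are many residual $\chi(H)$-cliques, then there are many residual complete multipartite graphs, and a sequence of flips turns one of them into an induced $H$. Hence there are few residual $\chi(H)$-cliques, and we can afford to list them. This gives Theorem~\ref{thm:threshold}.

\paragraph*{Saving a power of $k$.} Savings from different pairs of classes do not multiply, because the classes of one pair still interact with those of another. We instead cover the pairs (vertex, tuple), where the tuple comes from a \emph{block} $J$ of many classes. If many vertices of a solution are covered with respect to the \emph{same} block, then their savings do multiply.

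The price is that a flip now creates a non-edge to only \emph{some} vertex of the tuple, and we cannot choose which. We handle this as in the proof of Ramsey's theorem. To embed one vertex of $H$, we flip it against many blocks, keep one suitable class from each block, and continue inside the classes that we kept. Blocks of size $O_h(\sigma)$ suffice to save $n^\sigma$. Each vertex of $H$ therefore costs a factor of $O_h(\sigma)$ in the number of classes, which leads to $k=O_h(\sigma^h)$.

\section{Related Work}

The closest works are~\cite{ASW26a,ASW26b,AASW26}. The case $k=3$ of Theorem~\ref{thm:threshold} is due to~\cite{AASW26}, with a different proof. From~\cite{ASW26b} we use the color-coding reduction that preserves induced $H$-freeness.

Clique and Independent Set in induced $H$-free graphs have also been studied in parameterized complexity. Some special patterns make these problems tractable. For example, excluding the complement of a matching leaves polynomially many maximal cliques~\cite{BY89}. For most patterns, however, they remain W[1]-hard~\cite{BBCTW20}; see also~\cite{DFRR20}. In general graphs, Bl\"aser, Komarath, and Sreenivasaiah~\cite{BKS18} give combinatorial $O(n^{k-1})$-time algorithms for all induced patterns other than cliques and independent sets, and $O(n^{k-2})$-time algorithms for paths and cycles.

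Several of our tools have well-known ancestors. Feder and Motwani~\cite{FM95} used bicliques to speed up graph algorithms. Larsen and Williams~\cite{LW17} greedily extracted useful rectangles for Online Matrix-Vector Multiplication. Counting complete multipartite subgraphs by convexity goes back to Erd\H{o}s~\cite{Erd64}, and our vertex-by-vertex embedding follows the outline of Erd\H{o}s and Hajnal~\cite{EH89}. Our tables are filled one coordinate at a time, as in Yates's algorithm~\cite{Yat37}.

\section{Preliminaries}\label{sec:prelim}

We work in the Word-RAM model. The graphs $H$ and $F$ and the number $k$ are fixed, and hidden constants may depend on them. The notation $\tO$ hides polylogarithmic factors, and logarithms are base $2$. For a graph $G$, let $G(u,v)=1$ if $uv$ is an edge and $G(u,v)=0$ otherwise.

Let $F$ have vertex set $[k]=\{1,\ldots,k\}$. A \emph{partitioned instance} is a graph $G$ together with disjoint nonempty vertex sets $V_1,\ldots,V_k$, called \emph{classes}, each of size at most $n$. The classes need not be independent. For $S\subseteq[k]$, put $V_S=\prod_{j\in S}V_j$, and write $x_J$ for the restriction of a tuple $x\in V_S$ to $J\subseteq S$. The tuple $x$ is a \emph{partial solution} if $G(x_i,x_j)=F(i,j)$ for all distinct $i,j\in S$. It is a \emph{solution} if also $S=[k]$. For $i\notin J$ and $y\in V_J$, let
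\[
   A_i(y)=\{z\in V_i : G(z,y_j)=F(i,j)\text{ for all }j\in J\}.
\]
When $F$ is a clique, this is the common neighborhood of $y$ in $V_i$.

The \emph{density} of a set $Y\subseteq V_S$ is $|Y|/n^{|S|}$. It is at most $1$, and it does not decrease when $Y$ is projected to a subset of the coordinates.

We use two known forms of color coding. Neither deletes edges, so both preserve induced $H$-freeness.

\begin{lemma}[{\cite{AYZ95}}]\label{lem:hash}
For fixed $k$ and an $n$-element set $V$, one can deterministically construct, in $\tO(n)$ time, $O(\log n)$ maps $V\to[k]$ such that every $k$-element subset is mapped bijectively by at least one of them.
\end{lemma}

\begin{lemma}[{\cite[Section 8]{ASW26b}}]\label{lem:color}
For fixed $k\ge3$, there is a deterministic combinatorial $O(n^{k-\frac{k-2}{k-1}})$-time algorithm that, given an $n$-vertex graph $G$, finds a $k$-clique or outputs $O(n^{k-\frac{k}{k-1}})$ properly $k$-colored induced subgraphs of $G$. Each has $O(n^{\frac1{k-1}})$ vertices, and every $k$-clique of $G$ lies in one of them.
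\end{lemma}

\section{Saturated Biclique Covers}\label{sec:covers}

This section constructs the covers used by both algorithms. Fix a partitioned instance with $n\ge2$.

\begin{definition}
Let $i\notin J$ and $\tau,M\ge1$. A \emph{$(\tau,M)$-cover of $(i,J)$} consists of a \emph{dictionary} $\cD$ of subsets of $V_i$ and a \emph{list} $L(y)\subseteq\cD$ for every $y\in V_J$, such that:
\begin{enumerate}
   \item every set in $L(y)$ is contained in $A_i(y)$;
   \item $|L(y)|\le n/\tau$ for every $y$; and
   \item $|\cD|\le 2Mn\log n/\tau$.
\end{enumerate}
A vertex is \emph{covered for $y$} if it belongs to a set in $L(y)$. The \emph{residue} $P(y)$ consists of the vertices of $A_i(y)$ that are not covered for $y$.
\end{definition}

\begin{definition}
Given a cover and a set $X\subseteq V_i$, a tuple $y\in V_J$ is \emph{exceptional for $X$} if
\[
   |X\cap P(y)|\ \ge\ 128\,\tau\,\big(1+|X\setminus A_i(y)|\big).
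\]
The cover is \emph{saturated at $X$} if fewer than $n^{|J|}/M$ tuples are exceptional for $X$.
\end{definition}

We will build several covers at once, and will need saturation at sets that depend on their residues. A \emph{test} for a cover of $(i,J)$ is a procedure that, given access to $G$ and to the residues of all the covers, outputs a subset of $V_i$ in $O(n)$ time.

\begin{lemma}[Saturation]\label{lem:saturate}
Suppose we are given $O(1)$ quadruples $(i,J,\tau,M)$ with $|J|\le b$ and $M\le M_0$, and $Q\ge1$ tests, each assigned to one quadruple. In deterministic time $\tO(QM_0n^{b+4})$ we can compute a $(\tau,M)$-cover of $(i,J)$ for every quadruple, so that each cover is saturated at the outputs of all its tests on the final residues. Moreover, every dictionary set is a subset of a set output by a test during the computation.
\end{lemma}

\begin{proof}
For each integer $1\le\lambda\le\log n$, take a family of $O(n^2)$ subsets of $V_i$ such that a uniformly random member contains each vertex with probability $2^{-\lambda}$, pairwise independently. Standard pairwise independent hashing provides such a family. Call its members the \emph{filters of rate $2^{-\lambda}$}.

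Start with empty dictionaries and lists, and store the residues as bit arrays. Say that a set $X'$ \emph{helps} $y$ if $X'\subseteq A_i(y)$ and $|X'\cap P(y)|\ge\tau$. In each round, run all the tests and intersect each output with each filter. If some resulting set $X'$ helps at least $n^{|J|}/(2M\log n)$ tuples of the corresponding cover, add $X'$ to its dictionary and to the lists of all tuples that it helps. Then update the residues and begin a new round. If there is no such set, stop.

\paragraph*{Size and running time.} Each addition to $L(y)$ removes at least $\tau$ vertices from $P(y)$, so $|L(y)|\le n/\tau$. The lists of one cover thus have total length at most $n^{|J|+1}/\tau$, and that cover is updated at most $2Mn\log n/\tau$ times. This bounds the dictionary size and shows that there are $\tO(M_0n)$ rounds. A round examines $\tO(Qn^2)$ sets, in $O(n^{b+1})$ time each.

\paragraph*{Saturation.} Suppose that, at termination, the output $X$ of some test has at least $n^{|J|}/M$ exceptional tuples. For each such $y$, let $\beta=|X\setminus A_i(y)|$ and choose the integer $\lambda$ with
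\[
   4(1+\beta)\le2^\lambda<8(1+\beta).
\]
Since $128(1+\beta)\le n$, we have $1\le\lambda\le\log n$. Fix a value of $\lambda$ shared by at least $n^{|J|}/(M\log n)$ exceptional tuples. Let $X'$ be the intersection of $X$ with a random filter of rate $2^{-\lambda}$.

Consider one of these tuples $y$. By a union bound, $X'\not\subseteq A_i(y)$ with probability at most $1/4$. The variable $|X'\cap P(y)|$ has mean $\mu\ge16\tau$ and variance at most $\mu$. By Chebyshev's inequality, it is below $\mu/2$ with probability at most $4/\mu\le1/4$. So $X'$ helps $y$ with probability at least $1/2$. Some filter therefore yields a set that helps at least $n^{|J|}/(2M\log n)$ tuples, contradicting termination.
\end{proof}

\section{\texorpdfstring{Cliques of Size Above $\chi(H)$}{Cliques of Size Above the Chromatic Number}}\label{sec:threshold}

We now prove Theorem~\ref{thm:threshold}. We may assume that $H$ has $h\ge2$ vertices. Let $r=\max\{\chi(H),2\}$, and fix a proper coloring $c\colon V(H)\to[r]$ whose color classes have sizes $t_1,\ldots,t_r\ge1$. A \emph{cross pair} is a pair $(v,w)$ of vertices of $H$ with $c(v)<c(w)$. Let $e_1,\ldots,e_s$ be the cross pairs that are non-edges of $H$, and put
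\[
   \pi=t_1t_2\cdots t_r,\qquad \delta=\frac1{4(\pi+s)}.
\]
The main step is a data structure for finding $r$-cliques in vertex subsets.

\begin{lemma}\label{lem:structure}
Let $N\ge4$ be a perfect square, and let $U_1,\ldots,U_r$ be disjoint nonempty independent sets of size at most $N$ in an induced $H$-free graph. After $O(N^{h+4})$ preprocessing time, we can decide in $O(N^{r-\delta})$ time whether a given subset of $U_1\cup\dots\cup U_r$ contains an $r$-clique.
\end{lemma}

\begin{proof}
We use Section~\ref{sec:covers} with the classes $U_i$, with $F=K_r$, and with $N$ in place of $n$. For all $i<j$ we build a $(\tau,M)$-cover of $(i,\{j\})$, where $\tau=N^\delta$ and $M=N^{1/4}$. Denote its residues by $P_{ij}(y)$. Partition each $U_i$ into at most $\sqrt N$ \emph{pieces} of size at most $\sqrt N$.

\paragraph*{The hybrids and the tests.} For $0\le t\le s$, let $\Phi_t$ be the set of injective maps $\phi$ on $V(H)$ that satisfy $\phi(v)\in U_{c(v)}$ for all $v$, together with the following condition for every cross pair $(v,w)$:
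\begin{itemize}
   \item if $(v,w)\in\{e_1,\ldots,e_t\}$, then $\phi(v)$ and $\phi(w)$ are non-adjacent;
   \item otherwise, $\phi(v)\in P_{c(v)c(w)}(\phi(w))$.
\end{itemize}
Since each $U_i$ is independent, a map in $\Phi_s$ would be an induced copy of $H$. Hence $\Phi_s=\emptyset$.

Let $e_t=(v,w)$, $i=c(v)$, and $j=c(w)$. Let $\psi$ assign images, in the appropriate classes, to all vertices of $H$ except $v$ and $w$. Define $X_\psi\subseteq U_i$ as the set of images of $v$ that satisfy all conditions of $\Phi_t$ relating $v$ to the vertices assigned by $\psi$, including injectivity. Define $Z_\psi\subseteq U_j$ in the same way for $w$. Summing over those $\psi$ that satisfy the conditions not involving $v$ or $w$, we have
\begin{equation}\label{eq:hybrid}
   |\Phi_{t-1}|=\sum_\psi\sum_{y\in Z_\psi}|X_\psi\cap P_{ij}(y)|,
   \qquad
   |\Phi_t|=\sum_\psi\sum_{y\in Z_\psi}|X_\psi\setminus A_i(y)|.
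\end{equation}

For every $t$, every assignment $\psi$, and every piece of $U_i$, we use a test that outputs the intersection of $X_\psi$ with that piece. There are $O(N^{h-3/2})$ tests, so Lemma~\ref{lem:saturate} takes $\tO(N^{h+15/4})$ time. (If $s=0$, simply use empty covers.) Every dictionary set has size at most $\sqrt N$. From now on, all notation refers to the final residues. We complete the preprocessing by listing the \emph{residual cliques}
\[
   \cU=\{x\in U_1\times\dots\times U_r : x_i\in P_{ij}(x_j)\text{ for all }i<j\}.
\]

\paragraph*{There are few residual cliques.} Split each summand of~\eqref{eq:hybrid} according to the pieces. There are at most $N^{h-3/2}$ pairs consisting of an assignment $\psi$ and a piece. For each pair, fewer than $N^{3/4}$ vertices $y$ are exceptional for the output of its test, and each contributes at most $\sqrt N$ to the first sum. For every other $y$, the contribution to the first sum is at most $128\tau$ times one plus the contribution to the second. Since $\tau\le N^{1/4}$,
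\[
   |\Phi_{t-1}|\le N^{h-1/4}+128\tau\big(N^{h-1/2}+|\Phi_t|\big)=128\tau|\Phi_t|+O(N^{h-1/4}).
\]
Iterating from $\Phi_s=\emptyset$ gives $|\Phi_0|=O(\tau^sN^{h-1/4})=O(N^{h-\delta\pi})$.

For a lower bound, write $|\cU|=\rho N^r$. Replace the first coordinate by $t_1$ coordinates, each required to form a member of $\cU$ with the remaining ones. By Jensen's inequality, the resulting set has density at least $\rho^{t_1}$. Doing the same for each coordinate in turn gives at least $\rho^\pi N^h$ maps on $V(H)$ under which every choice of one vertex per color is sent to a member of $\cU$. Only $O(N^{h-1})$ maps are not injective, and the others belong to $\Phi_0$. Thus $\rho^\pi=O(N^{-\delta\pi}+N^{-1})$. As $\delta\pi\le1/4$, we conclude that $|\cU|=O(N^{r-\delta})$.

\paragraph*{Answering a query.} Given a set $S$, first scan $\cU$ for a clique inside $S$. Next, for all $i<j$, enumerate the cliques inside $S$ that have one vertex in each of the other $r-2$ classes. For each such clique, let $S_i$ and $S_j$ be its common neighborhoods in $S\cap U_i$ and $S\cap U_j$. In the cover of $(i,\{j\})$, mark the dictionary sets that meet $S_i$. Answer YES if the list of some $y\in S_j$ contains a marked set. If all these checks fail, answer NO.

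A YES answer is correct because every set in $L(y)$ consists of neighbors of $y$. Conversely, if an $r$-clique $x$ inside $S$ is not in $\cU$, then $x_i$ is covered for $x_j$ for some $i<j$, and the second phase answers YES. The query time is
\[
   O\Big(|\cU|+N^{r-2}\big(N+N^{7/4}\log N/\tau+N^2/\tau\big)\Big)=O(N^{r-\delta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $k\ge r+1$. It suffices to treat $k=r+1$: for larger $k$, enumerate the $(k-r-1)$-cliques and search the common neighborhood of each.

First suppose that $G$ comes with a proper $k$-coloring, with color classes $V_1,\ldots,V_{r+1}$. Choose a perfect square $N=\Theta(n^{1/(h+4)})$, and split each of $V_1,\ldots,V_r$ into $O(n/N)$ sets of size at most $N$. For each choice of one set per class, build the data structure of Lemma~\ref{lem:structure} and query it with the neighborhood of every vertex of $V_{r+1}$. This detects a $k$-clique in time
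\[
   O\big((n/N)^r(N^{h+4}+nN^{r-\delta})\big)=O\big(n^{k-\delta/(h+4)}\big).
\]

For an uncolored input, apply Lemma~\ref{lem:color}, which takes $O(n^{k-1/2})$ time. Then run the algorithm above on the $O(n^{k-k/r})$ resulting graphs, each with $O(n^{1/r})$ vertices. The total time is $O(n^{k-\eps})$ for $\eps=\delta/(r(h+4))$.
\end{proof}

\section{\texorpdfstring{Saving a Power of $k$ in the Exponent}{Saving a Power of k in the Exponent}}\label{sec:main}

We turn to Theorem~\ref{thm:main}. Let $V(H)=[h]$ and $V(F)=[k]$. By trying all maps from Lemma~\ref{lem:hash}, each composed with all permutations of $[k]$, it suffices to decide in $O(n^{k-\sigma})$ time whether an induced $H$-free partitioned instance has a solution. We assume that $n$ exceeds a sufficiently large constant.

\paragraph*{Parameters.} Set
\[
   b=10h^2\sigma,\qquad s_\ell=(3b)^{\ell-1}\quad(1\le\ell\le h),\qquad m=hs_h.
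\]
For each \emph{level} $\ell\in\{2,\ldots,h\}$, set
\[
   \tau_\ell=n^{1/(9hs_{\ell-1})},\qquad M_\ell=n^{h/s_{\ell-1}},\qquad a_\ell=9h\sigma s_{\ell-1}.
\]
These choices give
\begin{equation}\label{eq:params}
   \tau_\ell^{\,a_\ell}=n^\sigma
   \qquad\text{and}\qquad
   M_\ell^{\,a_\ell}=n^{9h^2\sigma}\le n^{b-\sigma-1}.
\end{equation}
The assumption of the theorem says that $k\ge30h\sigma m$. We can therefore fix $\sigma$ disjoint subsets of $[k]$ of size $m$, which we call \emph{chunks}.

\paragraph*{The covers.} For every chunk $C$, level $\ell$, index $i\in C$, and set $J\subseteq C\setminus\{i\}$ of size $b$, we build a $(\tau_\ell,M_\ell)$-cover of $(i,J)$. Write $L_{\ell,i}(y)$ and $P_{\ell,i}(y)$ for its lists and residues; the set $J$ is determined by $y$.

A test for this cover is specified by a tuple $x\in V_C$ and a selection from the following constant number of subsets of $V_i$:
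\begin{itemize}
   \item the neighbors of $x_j$ and the non-neighbors of $x_j$, for $j\in C\setminus\{i\}$;
   \item the sets $V_i\setminus A_i(x_{J'})$ and $P_{\ell,i}(x_{J'})$, for $J'\subseteq C\setminus\{i\}$ of size $b$.
\end{itemize}
It outputs the intersection of $V_i$ with the selected sets. We use all $O(n^m)$ such tests. Lemma~\ref{lem:saturate} then computes saturated covers in time $\tO(n^{m+h+b+4})$. This is $O(n^{2m})$ because $m\ge6b$, and $2m\le k-\sigma$.

\begin{definition}
Let $S$ be a subset of a chunk. A partial solution $x\in V_S$ is \emph{caught} if there are a level $\ell$ and disjoint sets $I,J\subseteq S$, with $|I|=a_\ell$ and $|J|=b$, such that $x_i$ is covered for $x_J$ at level $\ell$ for every $i\in I$.
\end{definition}

Every restriction of an uncaught partial solution is uncaught. The next two lemmas show that caught tuples can be searched quickly and that uncaught tuples are rare.

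\begin{lemma}[Searching the caught tuples]\label{lem:search}
Given the covers, there is an $O(n^{k-\sigma})$-time procedure that answers YES only if a solution exists, and that answers YES whenever some solution has a caught restriction to some chunk.
\end{lemma}

\begin{proof}
Try all $O(1)$ choices of a chunk and of $\ell,I,J$ as in the definition. Abbreviate $a=a_\ell$, $\tau=\tau_\ell$, and $M=M_\ell$. For $i\in I$, let $\cD_i$ be the dictionary of the level-$\ell$ cover of $(i,J)$. Since $\tau$ is a fixed positive power of $n$, we have $|\cD_i|=O(Mn)$.

Enumerate the partial solutions $w$ on $[k]\setminus(I\cup J)$. For each, compute a Boolean table indexed by $\prod_{i\in I}\cD_i$. The entry at $(X_i)_{i\in I}$ records whether there is an $x\in\prod_{i\in I}X_i$ such that $(w,x)$ is a partial solution. To compute it, start from the table indexed by $V_I$ that records which tuples $x$ extend $w$. Then replace the index set $V_i$ by $\cD_i$, one coordinate at a time. Each new entry is an OR of at most $n$ old entries, so the total time is $O(n\cdot(Mn)^a)$.

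Next, for every $y\in V_J$ such that $(w,y)$ is a partial solution, read all entries indexed by $\prod_{i\in I}L_{\ell,i}(y)$. Answer YES if any of them is $1$.

\paragraph*{Correctness.} Suppose an entry read for $y$ is $1$, with witness $x$. Both $(w,x)$ and $(w,y)$ are partial solutions, and $x_i\in A_i(y)$ for all $i\in I$. So $(w,x,y)$ is a solution. Conversely, suppose a solution $(w,x,y)$ is caught through $\ell,I,J$. Then each $x_i$ lies in some $X_i\in L_{\ell,i}(y)$. The entry at $(X_i)_{i\in I}$ is read, and it equals $1$.

\paragraph*{Complexity analysis.} By~\eqref{eq:params}, the time spent on one $w$ is
\[
   O\big(n^{a+1}M^a+n^b(n/\tau)^a\big)=O(n^{a+b-\sigma}).
\]
There are at most $n^{k-a-b}$ choices of $w$.
\end{proof}

\begin{lemma}[Few uncaught tuples]\label{lem:few}
If $G$ is induced $H$-free and $n$ is sufficiently large, then for every chunk $C$, fewer than $n^{m-1}$ partial solutions in $V_C$ are uncaught.
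\end{lemma}

\begin{proof}
Assume that at least $n^{m-1}$ are uncaught. We embed the vertices of $H$ in the order $h,h-1,\ldots,1$. An \emph{$\ell$-state} consists of:
\begin{itemize}
   \item disjoint sets $S_1,\ldots,S_\ell\subseteq C$, each of size $s_\ell$, with union $S$;
   \item vertices $z_{\ell+1},\ldots,z_h$ from distinct classes indexed by $C\setminus S$, with $G(z_v,z_w)=H(v,w)$ for all $\ell<v<w\le h$; and
   \item a set $Y\subseteq V_S$ of uncaught partial solutions, of density $\Omega(n^{-(h-\ell+1)})$, such that
   \begin{equation}\label{eq:invariant}
      G(x_j,z_w)=H(v,w)\qquad\text{for all }x\in Y,\ v\le\ell<w,\text{ and }j\in S_v.
   \end{equation}
\end{itemize}
Splitting $C$ into $h$ equal parts gives an $h$-state. In a $1$-state, $S_1$ is a single index and $Y$ is nonempty, so any vertex in $Y$ completes $z_2,\ldots,z_h$ to an induced copy of $H$. It therefore suffices to turn an $\ell$-state with $\ell\ge2$ into an $(\ell-1)$-state.

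Put $q=s_{\ell-1}$, $\tau=\tau_\ell$, $M=M_\ell$, and $d=h-\ell+1\le h-1$. All covers below are those of level $\ell$. Partition each of $S_1,\ldots,S_{\ell-1}$ into $3q$ \emph{blocks} of size $b$, and let $T$ be the union of all the blocks. There are at most $3hq$ blocks.

\paragraph*{Step 1: Finding indices that are rarely covered.} For each $x\in Y$, record the pairs $(i,J)$, with $i\in S_\ell$ and $J$ a block, such that $x_i$ is covered for $x_J$. There are $O(1)$ possible records. Keep only the tuples with the most common record, so that $Y$ still has density $\Omega(n^{-d})$.

Since these tuples are uncaught, each block occurs in fewer than $a_\ell$ recorded pairs. Hence at most $3hq\cdot a_\ell/q=27h^2\sigma q$ indices occur in more than $q$ recorded pairs. As $|S_\ell|=30h^2\sigma q$, we can choose a set $I_0\subseteq S_\ell$ of $2h$ indices, each occurring in at most $q$ recorded pairs.

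\paragraph*{Step 2: Choosing the class of $z_\ell$.} For $y\in V_T$ and $i\in I_0$, let
\[
   Z_i(y)=\{x_i : x\in Y,\ x_T=y\}.
\]
The projection of $Y$ to $I_0\cup T$ has density $\Omega(n^{-d})$. Consider its part lying over those $y$ for which $|Z_i(y)|<\sqrt n$ for all $i\in I_0$. This part has density at most $(n^{-1/2})^{2h}=n^{-h}$, which is $o(n^{-d})$. Consequently, there is an $i\in I_0$ for which
\[
   Y'=\{y\in V_T : |Z_i(y)|\ge\sqrt n\}
\]
has density $\Omega(n^{-d})$. Fix this $i$, and define
\[
   W=\{z\in V_i : G(z,z_w)=H(\ell,w)\text{ for all }w>\ell\}.
\]
By~\eqref{eq:invariant}, $Z_i(y)\subseteq W$. If $(i,J)$ is not a recorded pair, then also $Z_i(y)\subseteq P_{\ell,i}(y_J)$, because $Y$ consists of partial solutions.

\paragraph*{Step 3: Discarding blocks.} Whenever we discard a block, we replace $Y'$ by its projection to the remaining blocks. First discard the at most $q$ blocks $J$ for which $(i,J)$ is recorded. Then, writing $Y'_{-J}$ for the projection that omits $J$, repeatedly discard a block $J$ that violates
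\begin{equation}\label{eq:thick}
   |Y'|\ \ge\ 6hq\cdot\frac{n^b}{M}\cdot|Y'_{-J}|.
\end{equation}
Each discard of this second kind multiplies the density by more than $M/(6hq)$. After $q$ of them the density would be $\Omega(n^{-d}M^q)=\Omega(n^{h-d})>1$, which is impossible. So we discard at most $2q$ blocks in total, and each $S_v$ with $v<\ell$ retains at least $q$ blocks.

Let $J_1,\ldots,J_u$ be the remaining blocks, where $u\le3hq$. The set $Y'$ now has density $\Omega(n^{-d})$ and satisfies~\eqref{eq:thick} for each of them. By Step 2,
\begin{equation}\label{eq:many}
   \Big|W\cap\bigcap_{t=1}^u P_{\ell,i}(y_{J_t})\Big|\ \ge\ \sqrt n\qquad\text{for every }y\in Y'.
\end{equation}

\paragraph*{Step 4: Flipping.} Let $v(t)$ be the vertex of $H$ with $J_t\subseteq S_{v(t)}$. Call $J_t$ \emph{wrong} if $F(i,j)\ne H(\ell,v(t))$ for all $j\in J_t$. Number the blocks so that the wrong ones are $J_1,\ldots,J_p$, where possibly $p=0$. For $y\in Y'$ and $0\le t\le p$, define
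\[
   W_t(y)=W\ \cap\ \bigcap_{t'\le t}\big(V_i\setminus A_i(y_{J_{t'}})\big)\ \cap\ \bigcap_{t<t'\le u}P_{\ell,i}(y_{J_{t'}}).
\]
For $1\le t\le p$, let $X_t(y)$ be the same intersection with the term $t'=t$ omitted. Then
\[
   W_{t-1}(y)=X_t(y)\cap P_{\ell,i}(y_{J_t}),\qquad W_t(y)=X_t(y)\setminus A_i(y_{J_t}).
\]

The set $X_t(y)$ does not depend on $y_{J_t}$. It is also the output of a test for the cover of $(i,J_t)$, since the vertices that define it lie in distinct classes indexed by $C\setminus\{i\}$. By saturation, once the other blocks of $y$ are fixed, fewer than $n^b/M$ values of $y_{J_t}$ are exceptional for $X_t(y)$. By~\eqref{eq:thick}, this accounts for at most $|Y'|/(6hq)$ tuples of $Y'$. A union bound over $t$ shows that at least half of the tuples $y\in Y'$ satisfy
\[
   1+|W_{t-1}(y)|\le129\tau\big(1+|W_t(y)|\big)\qquad\text{for all }1\le t\le p.
\]
For each such $y$, inequality~\eqref{eq:many} and the identity $\tau^{3hq}=n^{1/3}$ give
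\[
   1+|W_p(y)|\ \ge\ \frac{\sqrt n}{(129\tau)^{3hq}}\ =\ \Omega(n^{1/6}).
\]
In particular, we can choose a vertex $z\in W_p(y)$.

We claim that every block $J_t$ contains an index $j_t$ with
\begin{equation}\label{eq:right}
   G(z,y_{j_t})=H(\ell,v(t)).
\end{equation}
If $t\le p$, then $z\notin A_i(y_{J_t})$, so $G(z,y_j)\ne F(i,j)$ for some $j\in J_t$. The block is wrong and all values are bits, so this $j$ works. If $t>p$, then $F(i,j)=H(\ell,v(t))$ for some $j\in J_t$. This $j$ works because $z\in P_{\ell,i}(y_{J_t})\subseteq A_i(y_{J_t})$.

\paragraph*{Step 5: The next state.} There are $O(n)$ possibilities for $(z,j_1,\ldots,j_u)$. Keep the tuples $y$ that received the most common one, and set $z_\ell=z$. These tuples have density $\Omega(n^{-d-1})$. For each $v<\ell$, let the new $S_v$ consist of $q$ of the indices $j_t$ with $v(t)=v$. Let the new $Y$ be the projection of the kept tuples to these indices.

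Its members are restrictions of members of the old $Y$. They are therefore uncaught partial solutions and satisfy~\eqref{eq:invariant} for $w>\ell$. By~\eqref{eq:right}, they satisfy it for $w=\ell$ too. Finally, $z_\ell\in W$, and the index $i$ of its class belongs to the old $S_\ell$, which is disjoint from the new sets. This is an $(\ell-1)$-state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the covers and run the procedure of Lemma~\ref{lem:search}. If it does not answer YES, then every solution is uncaught on all $\sigma$ chunks. List the uncaught partial solutions of each chunk, in $O(n^m)$ time. Then try every combination of one listed tuple per chunk with every assignment to the indices outside the chunks. By Lemma~\ref{lem:few}, the number of candidates is at most
\[
   (n^{m-1})^\sigma\cdot n^{k-\sigma m}=n^{k-\sigma},
\]
and each is checked in constant time. Thus one partitioned instance takes $O(n^{k-\sigma})$ time, and there are $O(\log n)$ instances.
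\end{proof}

To find a copy of $F$ of maximum vertex weight, let each table entry in Lemma~\ref{lem:search} store a heaviest witness instead of a bit. Replace OR by maximum, and return the heaviest solution seen in either phase. The analysis is unchanged.

\section{A Barrier to Larger Savings}\label{sec:barrier}

One might hope to replace the saving $k^{1/h}$ by $\Omega_H(k)$. We show that this would have consequences for inputs with no forbidden pattern.

For a graph $\Gamma$ on $[k]$, the \emph{Colorful $\Gamma$-Subgraph} problem is the following. Given an arbitrary $n$-vertex graph partitioned into classes $V_1,\ldots,V_k$, decide whether there are vertices $x_i\in V_i$ such that $x_ix_j$ is an edge for every $ij\in E(\Gamma)$. Dynamic programming solves it in $O(n^{\mathrm{tw}(\Gamma)+1})$ time, where $\mathrm{tw}$ denotes treewidth~\cite{Fre90}. Below, an edgeless graph counts as complete multipartite.

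\begin{proposition}\label{prop:barrier}
Let $r\ge4$, and suppose that $V(H)$ cannot be partitioned into at most $r$ sets that each induce a complete multipartite graph. For all large $k$ there is a graph $\Gamma$ on $[k]$ with $\mathrm{tw}(\Gamma)\ge k-O(k^{3/r}\log k)$ such that Colorful $\Gamma$-Subgraph reduces, in $O(n^2)$ time, to $k$-Clique Detection in an $n$-vertex induced $H$-free graph.

For all but an $o(1)$ fraction of the labeled $h$-vertex graphs $H$, we may take $r=\lfloor h/(5\log h)\rfloor$.
\end{proposition}

\begin{proof}
Choose each edge of $\Gamma$ independently with probability $p=k^{-3/r}$, and put $s=\lceil3\ln k/p\rceil$. The probability that some set of $v$ vertices, $1\le v\le h$, spans at least $rv/2$ edges is at most $\sum_{v=1}^h k^v2^{v^2}k^{-3v/2}=o(1)$. The probability that some two disjoint $s$-sets have no edge between them is at most $k^{2s}e^{-ps^2}=o(1)$. Fix a $\Gamma$ for which neither event occurs. Every subgraph on at most $h$ vertices is then $(r-1)$-degenerate, and hence $r$-colorable.

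\paragraph*{Treewidth.} Take a chordal supergraph of $\Gamma$ with clique number $\mathrm{tw}(\Gamma)+1$, and a perfect elimination ordering of it. The subgraph of $\Gamma$ induced by the first $3s$ vertices has a component $B$ of size at least $s$. Otherwise its components could be grouped into two sets of size at least $s$ with no edge between them. Fewer than $s$ of the other $k-3s$ vertices have no neighbor in $B$. Each of the rest is joined to the last vertex of $B$ by a path whose internal vertices come earlier than both ends, so the two are adjacent in the chordal supergraph. Thus $\mathrm{tw}(\Gamma)\ge k-4s$.

\paragraph*{The reduction.} Make every class independent, and add all edges between $V_i$ and $V_j$ whenever $i\ne j$ and $ij\notin E(\Gamma)$. The $k$-cliques of the new graph are exactly the solutions. Any $h$ vertices lie in at most $h$ classes, whose indices can be split into $r$ independent sets of $\Gamma$. This splits the $h$ vertices into at most $r$ sets that each induce a complete multipartite graph. Hence they do not induce $H$.

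\paragraph*{Typical patterns.} Let $t=\lceil5\log h\rceil$. There are at most $t^t$ complete multipartite graphs on a given $t$-set. A uniformly random $H$ therefore has an induced one on $t$ vertices with probability at most $h^tt^t2^{-t(t-1)/2}=o(1)$. If it has none, then $\lfloor h/(5\log h)\rfloor$ such sets cannot cover $V(H)$.
\end{proof}

For a typical $H$, then, Theorem~\ref{thm:main} saves $\Omega_h(k^{1/h})$ in the exponent, while saving $k^{C\log h/h}$ for a large absolute constant $C$ would beat the treewidth bound combinatorially for these graphs $\Gamma$. This is only a barrier: we do not derive a matching lower bound from Conjecture~\ref{conj:clique}.

\section{Conclusions}

A single forbidden induced subgraph always suffices to break the combinatorial $k$-Clique barrier. The speedup begins no later than $k=\max\{\chi(H)+1,3\}$, and the saving in the exponent grows as a power of $k$. For the structure-versus-randomness program, this says that hard instances of $k$-Clique must be universal: every fixed $(k-1)$-colorable graph must occur in them as an induced subgraph.

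The main remaining question is Hypothesis~\ref{hyp} at $k=\chi(H)$. Our hybrid argument starts from many complete $\chi(H)$-partite subgraphs, and a $K_k$-free graph has none when $k=\chi(H)$. That case seems to need a different starting point.

Two quantitative questions also remain. For typical patterns, is the best saving closer to $k^{1/h}$ or to $k^{\log h/h}$? And for which patterns is it linear in $k$?

\begin{thebibliography}{AFKLM24}

\bibitem[AASW26]{AASW26} A.~Abboud, S.~Akmal, R.~Safier, and N.~Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.

\bibitem[ABV15]{ABV15} A.~Abboud, A.~Backurs, and V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. In \emph{FOCS}, 2015.

\bibitem[AFKLM24]{AFKLM24} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, and R.~Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. In \emph{STOC}, 2024.

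\bibitem[AFS24]{AFS24} A.~Abboud, N.~Fischer, and Y.~Shechter. Faster combinatorial $k$-clique algorithms. In \emph{LATIN}, 2024.

\bibitem[ASW26a]{ASW26a} A.~Abboud, R.~Safier, and N.~Wallheimer. Triangle detection in $H$-free graphs. In \emph{ITCS}, 2026. arXiv:2511.17224.

\bibitem[ASW26b]{ASW26b} A.~Abboud, R.~Safier, and N.~Wallheimer. Equivalent dichotomies for triangle detection in subgraph, induced, and colored $H$-free graphs. arXiv:2602.23196, 2026.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem[BBCTW20]{BBCTW20} \'E.~Bonnet, N.~Bousquet, P.~Charbit, S.~Thomass\'e, and R.~Watrigant. Parameterized complexity of independent set in $H$-free graphs. \emph{Algorithmica}, 82, 2020.

\bibitem[BKS18]{BKS18} M.~Bl\"aser, B.~Komarath, and K.~Sreenivasaiah. Graph pattern polynomials. In \emph{FSTTCS}, 2018.

\bibitem[BY89]{BY89} E.~Balas and C.~S. Yu. On graphs with polynomially solvable maximum-weight clique problem. \emph{Networks}, 19(2), 1989.

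\bibitem[CLW26]{CLW26} P.~Cui, Y.~Liu, and D.~P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

\bibitem[DFRR20]{DFRR20} P.~Dvo\v{r}\'ak, A.~E. Feldmann, A.~Rai, and P.~Rz\c{a}\.zewski. Parameterized inapproximability of independent set in $H$-free graphs. arXiv:2006.10444, 2020.

\bibitem[EH89]{EH89} P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.}, 25, 1989.

\bibitem[Erd64]{Erd64} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2, 1964.

\bibitem[FM95]{FM95} T.~Feder and R.~Motwani. Clique partitions, graph compression and speeding-up algorithms. \emph{J. Comput. Syst. Sci.}, 51(2), 1995.

\bibitem[Fre90]{Fre90} E.~C. Freuder. Complexity of $k$-tree structured constraint satisfaction problems. In \emph{AAAI}, 1990.

\bibitem[KPR87]{KPR87} Ph.~G. Kolaitis, H.~J. Pr\"omel, and B.~L. Rothschild. $K_{l+1}$-free graphs: asymptotic structure and a 0--1 law. \emph{Trans. Amer. Math. Soc.}, 303(2), 1987.

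\bibitem[LW17]{LW17} K.~G. Larsen and R.~Williams. Faster online matrix-vector multiplication. In \emph{SODA}, 2017.

\bibitem[NP85]{NP85} J.~Ne\v{s}et\v{r}il and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26(2), 1985.

\bibitem[Vas09]{Vas09} V.~Vassilevska. Efficient algorithms for clique problems. \emph{Inform. Process. Lett.}, 109(4), 2009.

\bibitem[Yat37]{Yat37} F.~Yates. \emph{The Design and Analysis of Factorial Experiments}. Imperial Bureau of Soil Science, 1937.

\end{thebibliography}

\end{document}
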